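\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}

\begin{document}
\title{Constrained Ising Models with Interactions:\\
Relaxation Times at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Glauber dynamics for a finite-range Gibbs measure, modified so
that a site may flip only when enough nearby sites are occupied.
Aldous and Diaconis asked for upper bounds on the relaxation time of such
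processes. Bounds have been available for product measures and for weak
interactions; we give bounds at every temperature.
On any graph of bounded degree, the relaxation time is at most a constant
times the product of two others: that of the unconstrained process, and that
of the constrained process without interaction, at a proportionally smaller
density. This comes from an operator inequality which controls the whole
low-lying spectrum. In particular, the East and Fredrickson--Andersen
constraints leave the dynamic critical exponent of the Ising model unchanged.
At low density we prove a matching lower bound.
For constraints on $\Z^d$ which have a blocking transition, we give a necessary
and sufficient condition in terms of bootstrap percolation, and use it to locate
the transition of the North-East Ising model.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A constrained Ising model has two ingredients: a Gibbs measure, and a rule
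saying when a site may flip.
The sites form a finite or countable graph $V$ with degrees at most $D$, where $D\ge1$.
A configuration is the set $\eta\subseteq V$ of occupied sites, and $\eta_x$ is
the indicator of $x\in\eta$. Each non-empty clique $A$ carries a real coupling
$J_A$, with $\sum_{A\ni x}|J_A|\le K$ for every $x$.
Fix $0<p<1$ and put $z=p/(1-p)$. For finite $V$ the measure is
\begin{equation}
\mu(\eta)\ \propto\ z^{|\eta|}e^{\Psi(\eta)},\qquad
\Psi(\eta)=\sum_{A\subseteq\eta}J_A ,
\label{gibbs}
\end{equation}
and for infinite $V$ we let $\mu$ be any Gibbs measure for these weights.
Every bounded finite-range interaction on $\Z^d$ can be written in this way.
Given the other sites, a site is occupied with probability between $p_-$ and $p_+$, where
$p_\pm=ze^{\pm K}/(1+ze^{\pm K})$.

The {\em constraint} at $x$ is an increasing $\{0,1\}$-valued function
$c_x(\eta)$ of finitely many sites other than $x$.
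Each site has a rate $1$ Poisson clock. When the clock at $x$ rings,

\noindent
$\bullet$ the {\em Glauber process} resamples $\eta_x$ from its conditional law
under $\mu$;

\noindent
$\bullet$ the {\em constrained process} does the same if $c_x(\eta)=1$, and
otherwise does nothing.

\noindent
Both processes are reversible for $\mu$. There are three standard constraints on $\Z^d$.
The {\em East} constraint asks that at least one of $x-e_1,\ldots,x-e_d$ be
occupied. The {\em North-East} constraint asks that all of them be occupied. The
Fredrickson--Andersen constraint {\em FA-$j$f} \cite{FA} asks for at least $j$
occupied nearest neighbors.
In a finite volume, outside sites count as occupied when a constraint is
evaluated, whatever the boundary condition for $\mu$.

Three relaxation times (inverse spectral gaps) will appear:
\begin{quote}
$\hat\tau$, for the constrained process;\\
$\tau$, for the Glauber process;\\
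$\tau_0(q)$, for the constrained process when $\mu$ is replaced by the
product Bernoulli($q$) measure $\pi_q$.
\end{quote}
Much is known about $\tau$. The rigorous study of $\tau_0$ began with the work of
Aldous and Diaconis \cite{AD} on the East process, and is now the subject of a book
\cite{HT}. Aldous and Diaconis noted that $\hat\tau\ge\tau$, and posed the problem
of bounding $\hat\tau$ from above, naming the Ising model as the example
(\cite{AD}, section 1.1, Remark 6).
Cancrini, Martinelli, Roberto and Toninelli (\cite{CMRT09}, section 5) treated weak
interactions. We give an answer for interactions of any strength.

We compare the two generators, and not only their gaps. Write $-H$ and $-\hH$ for the
generators in $L^2(\mu)$ of the Glauber and constrained processes. Define the
{\em slowdown factor} $\rho\in[1,\infty]$ as the least constant for which
\begin{equation}
\frac1\rho\ \frac{H}{1+H}\ \le\ \hH\ \le\ H
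\label{rho}
\end{equation}
as quadratic forms. The second inequality always holds.
Put
\[ M=\big(12(D+1)e^K\big)^{2^D}. \]

\begin{Theorem}
\label{T1}
(a) $\rho\le M^2\tau_0(p/M)$. In particular
\[ \tau\ \le\ \hat\tau\ \le\ 2M^2\,\tau_0(p/M)\,\tau . \]
(b) If $p<1/M$ then
\[ M^{-2}\,\tau_0(Mp)\ \le\ \hat\tau\ \le\ 3M^2\,\tau_0(p/M). \]
\end{Theorem}

Part (a) assumes nothing about decay of correlations, so it applies at a
critical point and where phases coexist. Consider the Ising model on
$\Z^d$, with weights $\exp(\beta\sum_{x\sim y}\sigma_x\sigma_y+h\sum_x\sigma_x)$, where
$\sigma_x=2\eta_x-1$ and $\beta\ge0$. For the East constraint, and for FA-$j$f with
$j\le d$, it is known that $\tau_0(q)<\infty$ for every $q>0$ \cite{AD,CMRT08}.

\begin{Corollary}
\label{C2}
Take the Ising model with one of these constraints, and let $\beta,|h|\le b$.
There is a constant $C=C(b,d)$ such that the following hold.\\
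(a) In every finite volume, with free or any fixed boundary condition, the ordered
eigenvalues of $H$ and $\hH$ satisfy
\[ C^{-1}\min(\lambda_k,1)\le\hat\lambda_k\le\lambda_k\quad\mbox{for all }k. \]
(b) For every Gibbs measure on $\Z^d$ and every $f\in L^2(\mu)$, the stationary
autocovariances $\gamma,\hat\gamma$ of $f$ under the two processes satisfy
\[ C^{-1}\int_0^t\gamma\ \le\ \int_0^t\hat\gamma\ \le\
C\Big(\var f+\int_0^t\gamma\Big)\quad\mbox{for all }t>0 . \]
For $0<\alpha<1$, we have $\gamma(t)=t^{-\alpha+o(1)}$ as $t\to\infty$ if and only if
$\hat\gamma(t)=t^{-\alpha+o(1)}$.
\end{Corollary}
So these constraints do not change the dynamic critical exponent, whatever its
value. For example, Lubetzky and Sly \cite{LS} bound $\tau$ by a power of $n$ for the
critical Ising model on an $n\times n$ square, and the same bound now holds for $\hat\tau$.

Part (b) of Theorem \ref{T1} says that at low density an interaction matters no more than a
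bounded factor in $p$. Thus the known growth rates of $\tau_0$
\cite{CMRT08,CFM,MT} hold for every fixed finite-range interaction on $\Z^d$:
as $p\downarrow0$,
\begin{align*}
\log\hat\tau&\sim\frac{\log^2(1/p)}{2d\log2}&&\mbox{for East},\\
\log_{(j-1)}\hat\tau&=p^{-1/(d-j+1)+o(1)}&&\mbox{for FA-$j$f},\ 2\le j\le d,
\end{align*}
where $\log_{(i)}$ is the $i$-fold iterated logarithm. The universality exponents for
$\tau_0$ described in \cite{HT} carry over in the same way.

For constraints such as North-East, $\tau_0(q)$ is infinite below a positive
threshold. The factor $M$ then prevents Theorem \ref{T1} from locating the
transition, and we need a second result.
Let $V\subseteq\Z^d$, with sites adjacent when their sup-distance is at most $R$.
Let $\UU$ be a family of non-empty subsets of $\{-R,\ldots,R\}^d\setminus\{0\}$,
called {\em rules}. Put $c_x=1$ when $x+U$ is entirely occupied for some
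$U\in\UU$, sites off $V$ counting as occupied.
Assume that some rule lies in an open half-space $\{v:\langle u,v\rangle<0\}$;
the other case is degenerate (Remark 3 below).
{\em Bootstrap percolation} is the deterministic process which at each step
occupies every site whose constraint is satisfied. Let $T_x(\eta)$ be the number of
steps it needs to occupy $x$. Write $\bx(x,r)$ for the sites within sup-distance $r$
of $x$. The event $\{T_x>n\}$ depends only on $\bx(x,Rn)$. Define
\[ \epsilon_n=\sup_x\ \max\ \mu\big(T_x>n\ \big|\ \eta\mbox{ off }\bx(x,2Rn)\big), \]
the maximum being over the conditioning configuration.

\begin{Theorem}
\label{T3}
There are positive constants $a_1,a_2,a_3$, depending only on $d,R,\UU$, such that:\\
(a) if $n^d\epsilon_n\le a_1$ for some $n\ge1$, then $\rho\le(2/p_-)^{a_2n^d}$;\\
(b) $\mu(T_x>n)\le2\exp(-a_3\,p_-\,n/\rho)$ for all $x$ and $n$.
\end{Theorem}

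The two parts combine to give exact criteria.
Weak mixing is defined in the Appendix.

\begin{Corollary}
\label{C4}
Fix an interaction and a constraint on $\Z^d$ as above.\\
(a) $\rho$ is bounded over all finite volumes and boundary conditions if and only if
$T_x$ has an exponential tail, uniformly over $x$, volumes and boundary conditions.\\
(b) Suppose the interaction is weak mixing. Then $\hat\tau<\infty$ on $\Z^d$ if and only if
$\tau<\infty$ and $\sup_x\mu(T_x>n)$ decays exponentially.\\
(c) Take the Ising model in dimension $d\ge2$ with the North-East constraint. Let
$h_c(\beta)$ be the threshold field for oriented percolation of minus spins.
At every $(\beta,h)$ outside the half-line $[\beta_c,\infty)\times\{0\}$,
\[ \hat\tau<\infty\quad\mbox{if and only if}\quad h>h_c(\beta). \]
\end{Corollary}

Section \ref{sec-heur} explains why the usual path comparison fails.
Its replacement is Proposition \ref{Pcomp}, which says that it is enough to compare the
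constrained process with one simultaneous update of an independent set.
We make that comparison by finding a product measure inside $\mu$.
For Theorem \ref{T1}(a) we show, in section \ref{sec-spr}, that a sample from $\mu$ is the
union of a Bernoulli set and an independent random set.
For the lower bound (section \ref{sec-low}) the roles are reversed: a denser Bernoulli set
is the union of a sample from $\mu$ and an independent random set.
For Theorem \ref{T3} (section \ref{sec-block}) we condition on a grid of thin corridors,
tilted so that bootstrap percolation can always cross them.

\subsection{Remarks on earlier work and methods}

{\bf 1.}
The closest earlier result, and the only one we know with interactions, is that of
\cite{CMRT09}. It proves $\hat\tau<\infty$ for sufficiently weak
interactions on $\Z^d$, by adapting the method of \cite{CMRT08}.
For product measures, Corollary \ref{C4}(b) is due to Hartarsky \cite{Har}, building on
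\cite{CMRT08}; see also \cite{HT}. The case $\beta=0$ of Corollary \ref{C4}(c) goes back to
\cite{CMRT08}.

{\bf 2.}
Several of our tools are borrowed. The main estimate in Proposition \ref{Pcomp} follows the proof by
Anshu, Arad and Vidick \cite{AAV} of the detectability lemma \cite{AALV} for quantum spin
systems. Related estimates compare systematic and random scans \cite{GM}.
The auxiliary variables of section \ref{sec-spr} are in the spirit of Edwards and Sokal
\cite{ES}. Lemma \ref{Lnoise} is a case of Witsenhausen's theorem on maximal correlation
\cite{Wit}, and the induction in Lemma \ref{Lratio} is modeled on Dobrushin's \cite{Dob}.
Lemma \ref{LMT} is a form of an inequality of Martinelli and Toninelli \cite{MT}, and the
Feynman--Kac step in section \ref{sec-conv} comes from \cite{CMRT08}.
We prove each in the form we need.

{\bf 3.}
Suppose no rule lies in an open half-space. Then each $U\in\UU$ has $0$ in its convex hull,
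so some closed walk has all its steps in $U$. Let $F$ be the Minkowski sum of the
ranges of these walks. For $x\in F$, every set $x+U$ meets $F$. So the event that $F$ is
empty is invariant, and $\hat\tau=\infty$ on $\Z^d$ for every interaction.

{\bf 4.}
Our results concern the stationary process; we do not address convergence from a
fixed initial configuration. The factor $M$ also means that Theorem \ref{T1}(b) does not
identify the leading constant in $\log\hat\tau$ for FA-2f.

\section{Heuristics}
\label{sec-heur}

The path method \cite{DSC}, applied directly to the Glauber process, would yield
$H\le C\hH$. This is false even for the East process on $\Z$ without interaction.
Let $f$ be the indicator that an interval of length $n$ is empty. The Glauber process can
leave this event by flipping any of $n$ sites, while the East process can flip only
the leftmost one. So the two Dirichlet forms of $f$ differ by a factor of order $n$.

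In this example the Glauber process is very fast, and the constrained process
still moves at a rate of order $1$. A discrepancy of this kind should not affect the bottom of the
spectrum. Passing from $H$ to $H/(1+H)$ removes it, by capping rates at $1$ while
leaving small rates almost unchanged. An operator with the same two features is obtained by
splitting the sites into a few independent sets, and updating each whole set at the rings
of a single clock.

So the constrained process need only imitate a bounded number of simultaneous updates, and
need not bring $\mu$ to equilibrium. Suppose we reveal enough information to make $\mu$
conditionally a product measure, but leave some randomness at each site. The known theory
then says that the constrained process refreshes the remaining randomness in time about
$\tau_0$. Any long-range correlation is held in the revealed information and plays no
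part. This is why no assumption on the temperature is needed.

\section{The comparison argument}
\label{sec-comp}

\subsection{The general inequality}

Norms are those of $L^2(\mu)$. A function is {\em local} if it depends on a finite set of
sites, its {\em support}. For finite $I\subseteq V$, let $P_I$ be conditional expectation
given $\eta$ off $I$, and put $Q_x=1-P_x$. The Dirichlet forms are
\[ \EE(f)=\sum_x\|Q_xf\|^2,\qquad \hE(f)=\sum_x\|c_xQ_xf\|^2 , \]
and $\tau$ is the least constant with $\var f\le\tau\EE(f)$ for all local $f$; similarly for
$\hat\tau$. Taking $f=\eta_x$ shows that all our relaxation times are at least $1$.
By the spectral theorem,
\begin{equation}
\FF(f):=\Big\langle f,\frac H{1+H}f\Big\rangle=\min_g\big\{\|f-g\|^2+\EE(g)\big\}.
\label{Fvar}
\end{equation}
Non-adjacent sites are conditionally independent given the rest. So $P_x$ and $P_y$ commute unless
$x\sim y$, and $P_I=\prod_{x\in I}P_x$ when $I$ is an independent set of the graph.

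\begin{Proposition}
\label{Pcomp}
Suppose that $s\ge1$ and
\begin{equation}
\|f-P_If\|^2\le s\,\hE(f)
\label{hyp}
\end{equation}
for every local $f$ and every finite independent set $I$. Then $\rho\le(D+1)^5s$.
\end{Proposition}
{\em Proof.}
Fix a local $f$, and put $m=D+1$ and $u=(s\hE(f))^{1/2}$. Let $W$ consist of the sites within graph
distance $m$ of the support of $f$. Partition $W$ into independent sets
$I_1,\ldots,I_m$, and define $f_0=f$, $f_j=P_{I_j}f_{j-1}$ and $g=f_m$.
Each step enlarges the support by at most its neighbors, so $g$ depends only on $W$.
Since $\|f-f_j\|\le\|f-P_{I_j}f\|+\|f-f_{j-1}\|$, we have
\begin{equation}
\|f-f_j\|\le ju,\qquad
\|f_{j-1}-f_j\|\le\|f-P_{I_j}f\|+\|f-f_{j-1}\|\le ju .
\label{steps}
\end{equation}

Now perform the same updates one site at a time. List $W$ as $x_1,x_2,\ldots$, class by
class, and put $g_0=f$, $g_k=P_{x_k}g_{k-1}$ and $\alpha_k=\|g_{k-1}-g_k\|$.
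All the operators are orthogonal projections, so
\[ \sum_k\alpha_k^2=\|f\|^2-\|g\|^2=\sum_j\|f_{j-1}-f_j\|^2\le m^3u^2 . \]
Fix $x=x_i$, so that $Q_xg_i=0$, and let $k>i$. If $x_k$ is not adjacent to $x$, then
$P_{x_k}$ commutes with $Q_x$ and $\|Q_xg_k\|\le\|Q_xg_{k-1}\|$. If it is adjacent, then
$\|Q_xg_k\|\le\|Q_xg_{k-1}\|+\alpha_k$. Hence
$\|Q_xg\|\le\sum_{k:x_k\sim x}\alpha_k$. Sites outside $W$ contribute nothing to $\EE(g)$, so
Cauchy--Schwarz gives
\[ \EE(g)\le D^2\sum_k\alpha_k^2\le D^2m^3u^2 . \]
By (\ref{Fvar}) and (\ref{steps}), $\FF(f)\le(m^2+D^2m^3)u^2\le m^5s\,\hE(f)$.
\qed

\subsection{What the comparison implies}

\begin{Lemma}
\label{Lcons}
Suppose $\rho<\infty$.\\
(i) $\tau\le\hat\tau\le\rho(1+\tau)\le2\rho\tau$.\\
(ii) For finite $V$, $\ \min(\lambda_k,1)/(2\rho)\le\hat\lambda_k\le\lambda_k$.\\
(iii) The conclusions of Corollary \ref{C2}(b) hold with $C=2e\rho$.
\end{Lemma}
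{\em Proof.}
Part (i) follows from (\ref{rho}) and $\FF(f)\ge\var f/(1+\tau)$. Part (ii) follows from (\ref{rho})
and the min-max principle.

For (iii), take $f$ with mean zero. Inversion reverses inequalities between positive forms.
For $u>0$ and $\lambda\ge0$,
\[ \Big(u+\frac{\lambda}{\rho(1+\lambda)}\Big)^{-1}\le\frac{\rho(1+\lambda)}{u+\lambda}
\le\rho\Big(1+\frac1{u+\lambda}\Big), \]
so (\ref{rho}) gives
\[ (u+H)^{-1}\le(u+\hH)^{-1}\le\rho\big(1+(u+H)^{-1}\big). \]
Take $u=1/t$. The function $\gamma$ is non-negative and non-increasing, so
$\langle f,(u+H)^{-1}f\rangle=\int_0^\infty e^{-s/t}\gamma(s)\,ds$ lies between
$e^{-1}\int_0^t\gamma$ and $2\int_0^t\gamma$. The same is true for $\hat\gamma$, and the
stated inequalities follow.

Finally, for $0<\alpha<1$ the relation $\gamma(t)=t^{-\alpha+o(1)}$ is equivalent to
$\int_0^t\gamma=t^{1-\alpha+o(1)}$. One direction is integration. For the other use
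\[ t^{-1-\varepsilon}\int_t^{t^{1+\varepsilon}}\gamma\ \le\ \gamma(t)\ \le\ t^{-1}\int_0^t\gamma \]
with $\varepsilon>0$ arbitrarily small. The same equivalence holds for $\hat\gamma$.
\qed

\section{Sprinkling and the upper bound}
\label{sec-spr}

\subsection{Two properties of sprinkling}

The first lemma says that a Poincar\'e inequality survives, conditionally, when an independent
set of particles is added. This is where we use that constraints are increasing.

\begin{Lemma}
\label{Lspr}
Let $\nu$ and $\nu'$ be Gibbs measures, with the same constraint. Let $\omega$ have law
$\nu$, let $\zeta$ be an independent random set, and suppose $\eta=\omega\cup\zeta$ has law
$\nu'$. Then for local $f$,
\[ E\var\big(f(\eta)\,\big|\,\zeta\big)\le\hat\tau_\nu\ \hE_{\nu'}(f). \]
\end{Lemma}
{\em Proof.}
For fixed $\zeta$, apply the Poincar\'e inequality for $\nu$ to $\omega\mapsto f(\omega\cup\zeta)$.
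The left side is then at most
\[ \hat\tau_\nu\sum_xE\big[c_x(\omega)\var\big(f(\eta)\,\big|\,\zeta,\ \omega\mbox{ off }x\big)\big]. \]
Let $P_x$ refer to $\nu'$. Both $c_x(\omega)$ and $(P_xf)(\eta)$ are determined by $\zeta$ and
$\omega$ off $x$. A variance is at most the mean square deviation from any constant, so
the term for $x$ is at most $E[c_x(\omega)(f-P_xf)^2(\eta)]$. Now use $c_x(\omega)\le c_x(\eta)$.
\qed

The second lemma says that sprinkling on a product measure accounts for a fixed fraction of the
variance, however many sites there are.

\begin{Lemma}
\label{Lnoise}
Let $(X_i,Y_i)$ be finitely many independent pairs with $X_i\in\{0,1\}$. Suppose that
$P(X_i=1|Y_i)\in\{\delta,1\}$ and $P(X_i=1)\le q$. Then for every $f$,
\[ E\var\big(f(X)\,\big|\,Y\big)\ge\frac\delta q\,\var f(X). \]
\end{Lemma}
{\em Proof.}
We have $E\var(X_i|Y_i)=\delta P(X_i=0)\ge(\delta/q)\var X_i$, and so
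$\var E(X_i|Y_i)\le(1-\delta/q)\var X_i$.
Expand $f$ in the orthogonal products $\psi_S=\prod_{i\in S}(X_i-EX_i)$. By independence
the variables $E(\psi_S|Y)$ are also orthogonal, and
$\|E(\psi_S|Y)\|^2\le(1-\delta/q)^{|S|}\|\psi_S\|^2$.
Hence $\var E(f|Y)\le(1-\delta/q)\var f$.
\qed

\subsection{Finding a Bernoulli set inside a Gibbs measure}

From now on put $\delta=p/M$ and $y=\delta/(1-\delta)$.

\begin{Lemma}
\label{Lrep}
Let $V$ be finite. There are numbers $w_A(S)\ge0$, indexed by non-empty cliques $A$ and
subsets $S\subseteq A$, such that for all $\eta$
\[ z^{|\eta|}e^{\Psi(\eta)}=y^{|\eta|}\prod_A\ \sum_{S\subseteq\eta\cap A}w_A(S). \]
\end{Lemma}
{\em Proof.}
Put $\kappa=e^{-K}/(D+1)$. By the binomial theorem,
\[ \kappa^{-|\eta\cap A|}\exp\big(J_A1_{(A\subseteq\eta)}\big)=\sum_{S\subseteq\eta\cap A}w_A(S), \]
where $w_A(S)=(\kappa^{-1}-1)^{|S|}$ for $S\ne A$, and
\[ w_A(A)=\kappa^{-|A|}\big((1-\kappa)^{|A|}-1+e^{J_A}\big)
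\ge\kappa^{-|A|}\big(e^{-K}-|A|\kappa\big)\ge0 . \]
Multiplying over $A$ gives the required formula, except for an extra factor
$(z\kappa^{n_x}/y)^{\eta_x}$ at each site. Here $n_x\le2^D$ is the number of cliques
containing $x$. Since $y\le z/M\le z\kappa^{n_x}$, this factor has the form $1+a\eta_x$ with
$a\ge0$. It can therefore be absorbed in the sum for $A=\{x\}$.
\qed

Define a joint law for $\eta$ and sets $S_A\subseteq A$ by the weights
\begin{equation}
y^{|\eta|}\prod_Aw_A(S_A)\,1_{(S_A\subseteq\eta)},
\label{joint}
\end{equation}
and put $\zeta=\bigcup_AS_A$. By Lemma \ref{Lrep}, $\eta$ has law $\mu$. Given all the $S_A$, the sites
of $\zeta$ are occupied and the other sites are independent Bernoulli($\delta$). Thus
\begin{equation}
(\eta,\zeta)\mbox{ has the law of }(\omega\cup\zeta,\zeta),
\mbox{ where $\omega\sim\pi_\delta$ is independent of $\zeta$.}
\label{rep}
\end{equation}

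{\em Proof of Theorem \ref{T1}(a).}
Assume $\tau_0(\delta)<\infty$, and first let $V$ be finite. By (\ref{rep}) and Lemma \ref{Lspr},
\begin{equation}
E\var(f|\zeta)\le\tau_0(\delta)\,\hE(f).
\label{up1}
\end{equation}
Let $I$ be an independent set, and put $Y_x=(S_A:A\ni x)$ for $x\in I$. Condition on $\eta$ off $I$.
No clique contains two sites of $I$, so (\ref{joint}) factorizes: the pairs
$(\eta_x,Y_x)$, $x\in I$, are independent of each other and of the $S_A$ with
$A\cap I=\emptyset$. Given $Y_x$, site $x$ is occupied with probability $1$ if
$x\in\zeta$, and with probability $\delta$ otherwise. So Lemma \ref{Lnoise} applies with $q=p_+$.
Further conditioning can only reduce an expected variance, and therefore
\begin{equation}
E\var(f|\zeta)\ \ge\ E\var\big(f\,\big|\,(S_A)_A,\ \eta\mbox{ off }I\big)
\ \ge\ \frac\delta{p_+}\|f-P_If\|^2 .
\label{up2}
\end{equation}
Since $p_+\le e^Kp$, inequalities (\ref{up1}) and (\ref{up2}) give (\ref{hyp}) with
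$s=e^KM\tau_0(\delta)$.

Now let $V$ be infinite, $f$ local and $I$ finite. Choose a finite $\Lambda$ containing $I$,
the support of $f$, and the supports of the constraints at sites in the support of $f$.
Given $\eta$ off $\Lambda$, the measure on $\Lambda$ has the form (\ref{gibbs}) with the same
$D,K,p$, and the value of $\tau_0(\delta)$ for $\Lambda$ is at most that for $V$
(see the Appendix). So (\ref{hyp}) holds conditionally with the same $s$, and we average.

In both cases Proposition \ref{Pcomp} gives $\rho\le(D+1)^5e^KM\tau_0(\delta)\le M^2\tau_0(\delta)$.
The bound on $\hat\tau$ follows from Lemma \ref{Lcons}(i).
\qed

{\em Proof of Corollary \ref{C2}.}
Write the Ising weights in the form (\ref{gibbs}), with $p=1/2$ and coupling $4\beta$ on each
edge. The field and boundary terms go into the couplings $J_{\{x\}}$.
Then $D=2d$, and one value $K=K(b,d)$ serves in all cases. Theorem \ref{T1}(a) bounds $\rho$
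uniformly, and Lemma \ref{Lcons} applies.
\qed

\section{Proof of the lower bound}
\label{sec-low}

\subsection{Outline of the argument}

In this section $p<1/M$. Put $p'=Mp$ and $z'=p'/(1-p')$.
Then $Dp_+\le De^K/M\le1/2$, so the Gibbs measure is unique and $\tau\le2$ (see the Appendix).
The upper bound in Theorem \ref{T1}(b) follows from part (a) and Lemma \ref{Lcons}(i).

For the lower bound we apply Lemma \ref{Lspr} in the opposite direction. It is easy to see that
$\pi_{p'}$ stochastically dominates $\mu$. We need more, namely that the extra particles can be
chosen without looking at the existing ones.

\begin{Lemma}
\label{Ldec}
There is a random set $\zeta'$, independent of $\eta\sim\mu$, such that
$\eta\cup\zeta'\sim\pi_{p'}$.
\end{Lemma}

{\em Proof of Theorem \ref{T1}(b), given Lemma \ref{Ldec}.}
Take independent $\omega,\zeta,\zeta'$, with $\eta=\omega\cup\zeta$ as in (\ref{rep}) and
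$\zeta'$ as in Lemma \ref{Ldec}. (The Appendix extends (\ref{rep}) to infinite $V$.)
Then $X=\omega\cup\zeta\cup\zeta'$ has law $\pi_{p'}$. Since $\omega\sim\pi_\delta$, the set
$Y=\zeta\cup\zeta'$ misses a finite set $S$ with probability $((1-p')/(1-\delta))^{|S|}$.
So $Y$ is itself a Bernoulli set, and the pairs $(X_x,Y_x)$ are independent.
For local $f$, Lemmas \ref{Lnoise} and \ref{Lspr} give
\[ \frac\delta{p'}\var f(X)\le E\var\big(f(X)\,|\,Y\big)
=E\var\big(f(X)\,|\,\zeta,\zeta'\big)\le E\var\big(f(X)\,|\,\zeta'\big)
\le\hat\tau\,\hE_{\pi_{p'}}(f). \]
As $\delta/p'=M^{-2}$, this says $\tau_0(Mp)\le M^2\hat\tau$.
\qed

\subsection{Proofs of the lemmas}

Let $V$ be finite. We work with real polynomials in variables $t_x$ satisfying $t_x^2=t_x$,
and write $t^S=\prod_{x\in S}t_x$. Then $t^St^{S'}=t^{S\cup S'}$, so a union of independent
random sets corresponds to a product of generating functions. Up to positive constants, the
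generating functions of $\mu$ and $\pi_{p'}$ are
$Z=\sum_\eta z^{|\eta|}e^{\Psi(\eta)}t^\eta$ and $\prod_x(1+z't_x)$.
We must show that
\[ G=Z^{-1}\prod_x(1+z't_x) \]
has non-negative coefficients. These polynomials are simply the functions on $\{0,1\}^V$,
and $Z\ge1$ there, so the inverse exists.

Put $r=1+2/z'$ and define
\[ \Big\|\sum_Sa_St^S\Big\|_r=\sum_S|a_S|\,r^{|S|}. \]
This norm is submultiplicative because $r\ge1$. In particular,
\begin{equation}
\|u-1\|_r\le\tfrac13\quad\mbox{implies}\quad
\|u\|_r\le\tfrac43,\quad\|u^{-1}-1\|_r\le\tfrac12,\quad\|u^{-1}\|_r\le\tfrac32 .
\label{inv}
\end{equation}
Also $z\le2p$ and $r\le2/p'$, so
\begin{equation}
z\,r\,e^K2^D\le4e^K2^D/M\le\tfrac13 .
\label{small}
\end{equation}
Write $W+x$ and $W-x$ for adding and removing a site. For disjoint $W,F\subseteq V$ let
\[ Z_W^F=\sum_{\eta\subseteq W}z^{|\eta|}e^{\Psi(\eta\cup F)-\Psi(F)}\,t^\eta . \]

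\begin{Lemma}
\label{Lratio}
For all such $W,F$ and all $x\in W$, $\ \|Z_W^F/Z_{W-x}^F-1\|_r\le1/3$.
\end{Lemma}
{\em Proof.}
We use induction on $|W|$, for all $F$ at once. Splitting the sum according to whether $x\in\eta$ gives
\begin{equation}
\frac{Z_W^F}{Z_{W-x}^F}-1=z\,t_x\,e^{\Psi(F+x)-\Psi(F)}\ \frac{Z_{W-x}^{F+x}}{Z_{W-x}^F}.
\label{split}
\end{equation}
Let $W'$ be $W-x$ with the neighbors of $x$ removed. No clique contains both $x$ and a site
of $W'$, so $Z_{W'}^{F+x}=Z_{W'}^F$. The last ratio in (\ref{split}) therefore equals
\[ \big(Z_{W-x}^{F+x}/Z_{W'}^{F+x}\big)\ \big(Z_{W-x}^F/Z_{W'}^F\big)^{-1}. \]
Each bracket is a product of at most $D$ ratios covered by the induction hypothesis.
By (\ref{inv}) the whole expression has norm at most $(4/3)^D(3/2)^D=2^D$.
So (\ref{split}) has norm at most $zre^K2^D$, and (\ref{small}) completes the induction.
\qed

{\em Proof of Lemma \ref{Ldec}.}
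Write $G=\sum_Sg(S)t^S$, so that $g(\emptyset)=1$. Fix $x$. The ratio
$Z_{V-x}^\emptyset/Z_V^\emptyset$ equals $1$ when $t_x=0$. So it has the form $1+t_xv$, where
$v=\sum_Av(A)t^A$ does not involve $t_x$. By Lemma \ref{Lratio} and (\ref{inv}),
$\|v\|_r\le1/(2r)$. If $G_0$ denotes $G$ at $t_x=0$, then
\[ G=G_0\,(1+z't_x)(1+t_xv)=G_0\,\big(1+t_x(z'+(1+z')v)\big). \]
Comparing coefficients, for $x\notin S$ we get
\begin{equation}
g(S+x)=z'g(S)+(1+z')\sum_{A\cup B=S}v(A)g(B).
\label{rec}
\end{equation}

We show by induction on $|S|$ that $g(S+x)\ge(z'/2)\,g(S)>0$ for all $x\notin S$.
The hypothesis for smaller sets gives
\[ 0<g(B)\le(2/z')^{|S\setminus B|}g(S)\quad\mbox{for all }B\subseteq S. \]
For fixed $A\subseteq S$, the condition $A\cup B=S$ says that $S\setminus B$ is a subset of $A$.
So the sum of $g(B)$ over these $B$ is at most $(1+2/z')^{|A|}g(S)=r^{|A|}g(S)$.
The last term of (\ref{rec}) is therefore at most
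\[ (1+z')\|v\|_r\,g(S)\le\frac{z'(1+z')}{2(2+z')}\,g(S)\le\frac{z'}2\,g(S) \]
in absolute value, which completes the induction. After normalization, $g$ is the law of $\zeta'$.
Infinite $V$ follows by a weak limit, as explained in the Appendix.
\qed

\section{Constraints with a blocking transition}
\label{sec-block}

\subsection{Outline of the argument}

We now work in the setting of Theorem \ref{T3}. Sites off $V$ belong to every configuration and
are never updated.

Fix a rule $U_0$ lying in an open half-space. The vectors $u$ with $\langle u,v\rangle<0$ for all
$v\in U_0$ form a non-empty open cone, so we can choose linearly independent integer vectors
$u_1,\ldots,u_d$ among them. Given $n\ge1$, set
\[ b=R\max_i\|u_i\|_1,\qquad w=3nb,\qquad m=d(2w+1)+1,\qquad L=(d+1)(mb+2w). \]
Thus $L$ is at most a constant times $n$. For a {\em shift} $j\in\{0,\ldots,d\}$, use the
tilted coordinates
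\[ \phi_i(x)=\langle u_i,x\rangle-jL/(d+1),\qquad1\le i\le d . \]
A step in $U_0$ decreases every $\phi_i$ by at least $1$ and at most $b$.
For $k\in\Z^d$ define the {\em block} $B_k$ and a larger region $\Gamma_k$ by
\begin{align*}
B_k&=\{x:\ Lk_i+b\le\phi_i(x)<L(k_i+1)\ \ \forall i\},\\
\Gamma_k&=\{x:\ L(k_i-2b)\le\phi_i(x)<L(k_i+1)\ \ \forall i\}.
\end{align*}
We record three properties.

\noindent
(P1) Distinct blocks are at sup-distance more than $R$, since some $\phi_i$ differs by more than
$b$ between them.

\noindent
(P2) $|B_k|\le L^d$ and $|\Gamma_k|\le N:=((2b+1)L)^d$. Each site lies in at most
$(2b+1)^d$ of the regions $\Gamma_k$.

\noindent
(P3) Each site lies in a block for at least one shift. Indeed each of the $d$ coordinates can
fall in $[0,b)$ modulo $L$ for at most one of the $d+1$ shifts.

Call $x$ a {\em core} site if every $\phi_i(x)$ is at distance more than $w$ from $L\Z$.
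Then $\bx(x,2Rn)$ lies inside one block. Call a block {\em good} if $T_x\le n$ for each of
its core sites $x$. This event depends only on the configuration in the block. Given
the configuration outside the block, it fails with probability at most $L^d\epsilon_n$.

Say that $B_{k'}$ is {\em behind} $B_k$ if $1\le k_i-k_i'\le2b$ for all $i$. Let $\chi_k$ be the
indicator that all $(2b)^d$ blocks behind $B_k$ are good. The first of our two lemmas says
that on this event the constrained process can resample $B_k$, whatever the corridors contain.

\begin{Lemma}
\label{Lpath}
For local $f$,
\[ \|\chi_k(f-P_{B_k}f)\|^2\le N\,2^Np_-^{-N-1}\sum_{x\in\Gamma_k\cap V}\|c_xQ_xf\|^2 . \]
\end{Lemma}

\begin{Lemma}
\label{LMT}
Consider independent random variables indexed by a finite totally ordered set, and let $E_k$ average
over the $k$th variable. Let $\chi_k$ be an indicator depending only on variables in a set
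$\Delta_k$ of indices smaller than $k$, with $P(\chi_k=0)\le\varepsilon$.
Suppose each index lies in at most $\ell$ of the sets $\Delta_k\cup\{k\}$, and
$4\ell\varepsilon\le1$. Then
\[ \var f\le4\sum_k\|\chi_k(f-E_kf)\|^2 . \]
\end{Lemma}

{\em Proof of Theorem \ref{T3}(a), given the lemmas.}
Choose $a_1$ so small that $n^d\epsilon_n\le a_1$ implies $4\ell\varepsilon\le1$, where
$\ell=(2b)^d+1$ and $\varepsilon=(2b)^dL^d\epsilon_n$.

Let $f$ be local. First let $I$ be a finite independent set covered by the blocks of one shift.
Take the blocks which meet $I$ or the support of $f$, and add the blocks behind them.
Let $W$ be the union of these finitely many blocks. By (P1), they are independent given $\eta$ off $W$.
Order them lexicographically and apply Lemma \ref{LMT} conditionally. For the added blocks we
replace $\chi_k$ by $1$; they contribute nothing, because $f$ does not depend on them.
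Averaging, and then using Lemma \ref{Lpath} and (P2), we get
\[ \|f-P_If\|^2\le\|f-P_Wf\|^2\le s_0\,\hE(f),\qquad s_0=4(2b+1)^dN2^Np_-^{-N-1}. \]

By (P3), any finite independent set $I$ is a union of $d+1$ such sets $I_j$. The projections
$P_{I_j}$ commute and their product is $P_I$, so $1-P_I\le\sum_j(1-P_{I_j})$.
Hence (\ref{hyp}) holds with $s=(d+1)s_0$. Since $N$ is at most a constant times $n^d$,
Proposition \ref{Pcomp} gives the result.
\qed

\subsection{Proofs of the lemmas}

{\bf Proof of Lemma \ref{Lpath}.}
We first show that any $m$ consecutive sites of a path with steps in $U_0$ include a core site.
Along these sites $\phi_i$ varies by at most $(m-1)b<L-2w$. So it meets at most one of the
intervals $[La-w,La+w]$, $a\in\Z$. Being strictly decreasing, it lies in that interval at no more
than $2w+1$ sites. The $d$ coordinates together exclude at most $m-1$ sites, as required.

Given $\eta$, remove the particles in $B_k\cap V$. Then repeatedly occupy the first empty site of
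$\Gamma_k$, in some fixed order, whose constraint is satisfied. Stop when no such site remains, and
call the result $\bar\eta$. It does not depend on $\eta\cap B_k$. We claim that
\begin{equation}
\chi_k(\eta)=1\quad\mbox{implies}\quad B_k\subseteq\bar\eta .
\label{fill}
\end{equation}
Suppose $\chi_k=1$. Every core site $x$ of a block behind $B_k$ lies in $\bar\eta$. This is because
$T_x\le n$, and the steps which occupy $x$ involve only $\bx(x,Rn)\subseteq\Gamma_k\setminus B_k$.
Now suppose $x_0\in B_k\setminus\bar\eta$. For any $x\in\Gamma_k\setminus\bar\eta$, the set $x+U_0$
contains a site outside $\bar\eta$. A path from $x_0$ with at most $2L$ steps in $U_0$ stays in
$\Gamma_k$. So there is such a path $x_0,\ldots,x_{2L}$ avoiding $\bar\eta$.
One of $x_L,\ldots,x_{L+m-1}$ is a core site. At that site each $\phi_i$ has decreased by
between $L$ and $2bL$, so the site lies in a block behind $B_k$. This contradiction proves (\ref{fill}).

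When $\chi_k=1$ we therefore have $\eta\subseteq\bar\eta$. Starting from $\eta$, occupy the sites of
$\bar\eta\setminus\eta$ in the order used above. Every flip is allowed, because constraints are
increasing. This gives a path $\eta=\eta^0,\eta^1,\ldots,\eta^l=\bar\eta$ with $l\le N$.
Neither $\chi_k$ nor $f(\bar\eta)$ depends on $\eta\cap B_k$, so
\begin{equation}
\|\chi_k(f-P_{B_k}f)\|^2\le E\big[\chi_k\,(f(\eta)-f(\bar\eta))^2\big]
\le N\,E\Big[\chi_k\sum_{i<l}\big(f(\eta^{i+1})-f(\eta^i)\big)^2\Big].
\label{pathsum}
\end{equation}
Condition on $\eta$ off $\Gamma_k$, and call the conditional law $\nu$. Occupying a site multiplies
the probability of a configuration by at least $p_-$, so $\nu(\eta)\le p_-^{-N}\nu(\eta^i)$.
A given allowed flip $\xi\to\xi+x$ is used by at most $2^N$ starting configurations, and at most once
by each. Its contribution to $\nu(c_x(Q_xf)^2)$ is at least
$p_-\,\nu(\xi)\,(f(\xi+x)-f(\xi))^2$. Inserting these three bounds in (\ref{pathsum}) proves the lemma.
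\qed

\vspace{0.15in}

{\bf Proof of Lemma \ref{LMT}.}
Write $E_S=\prod_{k\in S}E_k$, and take the orthogonal decomposition
\[ f=\sum_Sf_S,\qquad f_S=\prod_{k\in S}(1-E_k)\prod_{k\notin S}E_k\,f . \]
Let $d_k$ be the sum of the $f_S$ with $\min S=k$, so that $\var f=\sum_k\|d_k\|^2$.
Let $\Delta_k'$ be the set of indices smaller than $k$ and outside $\Delta_k$, and put
$g_k=E_{\Delta_k'}(1-E_k)f$. Then
\[ d_k=E_{\Delta_k}g_k=E_{\Delta_k}(\chi_kg_k)+E_{\Delta_k}\big((1-\chi_k)g_k\big). \]
Applying Cauchy--Schwarz to the second average gives
\[ \|d_k\|^2\le2\|\chi_kg_k\|^2+2\varepsilon\|g_k\|^2 . \]
Multiplication by $\chi_k$ commutes with $E_{\Delta_k'}$, so
$\|\chi_kg_k\|\le\|\chi_k(1-E_k)f\|$. Also $g_k$ is a sum of components $f_S$ with
$\min S\in\Delta_k\cup\{k\}$, so $\sum_k\|g_k\|^2\le\ell\var f$. Summing over $k$,
\[ \var f\le2\sum_k\|\chi_k(1-E_k)f\|^2+\tfrac12\var f . \qed \]

\subsection{The converse bound}
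\label{sec-conv}

{\em Proof of Theorem \ref{T3}(b).}
Assume $\rho<\infty$ and $x\in V$. For any $g$ we have $\|Q_xf\|^2\le2\|f-g\|^2+2\EE(g)$. So
(\ref{rho}) and (\ref{Fvar}) give $Q_x\le2\rho\hH$.

Fix the configuration off $x$, and let $q$ be the conditional probability that $x$ is occupied.
On functions of $\eta_x$, both $Q_x$ and multiplication by $\eta_x$ are rank one projections, onto
unit vectors with inner product $\sqrt{1-q}$. Their sum is at least $1-\sqrt{1-q}\ge p_-/2$.
Hence $\hH+\eta_x\ge p_-/(4\rho)$. By the Feynman--Kac formula, the stationary constrained
process satisfies
\begin{equation}
P\big(x\mbox{ is empty throughout }[0,t]\big)\le\big\langle1,e^{-t(\hH+\eta_x)}1\big\rangle
\le e^{-p_-t/(4\rho)} .
\label{pers}
\end{equation}

Compute all the times $T_v$ from the initial configuration. Suppose $T_v>i\ge1$, and consider the first
time that the process occupies $v$. At that time the clock at $v$ rings and some set $v+U$ is
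occupied. One of the sites $v'$ in this set has $T_{v'}>i-1$, and it was first occupied at an earlier ring.
So if $T_x>n$ and $x$ is occupied at some time in $[0,t]$, there are $n+1$ rings at increasing times
in $[0,t]$, along a sequence of sites which ends at $x$ and has steps of sup-length at most $R$.
With $N_0=(2R+1)^d$, such a sequence exists with probability at most $(N_0t)^{n+1}/(n+1)!$.
This is at most $1/2$ when $t=(n+1)/(2eN_0)$.
The clocks are independent of the initial configuration, so for this $t$ the left side of
(\ref{pers}) is at least $\frac12\mu(T_x>n)$. The claim follows with $a_3=1/(8eN_0)$.
\qed

\subsection{Applying the criterion}

{\em Proof of Corollary \ref{C4}(a,b).}
In (a), necessity is Theorem \ref{T3}(b). For sufficiency, consider a finite volume $\Lambda$.
The conditional law in the definition of $\epsilon_n$ is a finite-volume Gibbs measure on
$\Lambda\cap\bx(x,2Rn)$, and the event $\{T_x>n\}$ is the same for this volume as for $\Lambda$.
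So $\epsilon_n$ decays exponentially, uniformly in $\Lambda$ and its boundary condition.
Theorem \ref{T3}(a) then applies with a single value of $n$.

In (b), if $\hat\tau<\infty$ then $\tau\le\hat\tau$. Also $\rho\le\hat\tau$, because $\FF(f)\le\var f$,
and so Theorem \ref{T3}(b) gives the exponential tail. Conversely, weak mixing gives
\begin{equation}
\epsilon_n\le\sup_x\mu(T_x>n)+Ce^{-cn}
\label{wm}
\end{equation}
for some $C,c>0$. So an exponential tail implies $\rho<\infty$ by Theorem \ref{T3}(a), and then
$\hat\tau\le2\rho\tau$.
\qed

{\em Proof of Corollary \ref{C4}(c).}
Fix $\beta$, and use the plus state when the Gibbs measure is not unique.
For the North-East constraint, $T_0>n$ means that some path from $0$, with $n$ steps in
$\{-e_1,\ldots,-e_d\}$, consists of empty sites. Let $\theta_n(h)$ be the probability of this event.
It is non-increasing in $h$, and by definition
\[ h_c(\beta)=\inf\{h:\ \theta_n(h)\to0\}. \]
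Off the excluded half-line the model is weak mixing and $\tau<\infty$ (see the Appendix).
By part (b), we must show that $\theta_n(h)$ decays exponentially exactly when $h>h_c(\beta)$.

Suppose it does decay exponentially. By (\ref{wm}), $n^d\epsilon_n<a_1$ for some $n$.
Now $\epsilon_n$ is a maximum of finitely many finite-volume probabilities, so it is continuous
in $h$. The inequality therefore holds at some $h'<h$. The two parts of Theorem \ref{T3} give
$\theta_n(h')\to0$, and hence $h>h_c(\beta)$.

The other direction uses the method of Duminil-Copin, Raoufi and Tassion \cite{DRT}, whose two
results are stated in the Appendix. Let $h>h_c(\beta)$, and choose $h_c(\beta)<h_1<h_2<h$ with
$0\notin[h_1,h_2]$. We work with fields in this interval. There $\theta_n$ is smooth, and $\theta_0$ is
bounded away from $0$ and $1$.

Let $\Lambda_n$ be the set of sites reachable from $0$ in at most $n$ of the above steps, and call the
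number of steps the {\em level}. For $1\le k\le n$, explore $\Lambda_n$ as follows. Query all
sites at level $k$. Then work away from level $k$ in both directions, querying a site whenever one of
its nearest neighbors, one level closer to $k$, has been found empty.
This determines whether $T_0>n$. By translation and reflection invariance, a site at level
$i\ne k$ is queried with probability at most $d\,\theta_{|i-k|-1}$.
Put $\Sigma_n=\sum_{i<n}\theta_i$. Applying (\ref{osss}) to the indicators of empty sites, and
summing over $k$, we get
\[ n\,\theta_n(1-\theta_n)\le(1+2d\,\Sigma_n)\sum_{x\in\Lambda_n}\cov\big(1_{(T_0>n)},1-\eta_x\big). \]
The sum of covariances is at most $-\theta_n'/2$. To see this, note that in a large finite volume
$-\theta_n'/2$ is the same sum over all sites, whose terms are non-negative by the FKG inequality.
Integrate over the field, let the volume grow, and differentiate.

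Since $\theta_n\le\theta_0\le\Sigma_n$, it follows that
\[ -\theta_n'\ge c\,n\,\theta_n/\Sigma_n\quad\mbox{on }[h_1,h_2], \]
with $c>0$ independent of $n$. So the functions $F_n(s)=\theta_n(h_2-s)/c$ satisfy (\ref{diff}) on
$[0,h_2-h_1]$. They tend to $0$ on the whole interval, because $h_1>h_c(\beta)$.
Hence $F_n(0)$ decays exponentially, and so does $\theta_n(h)\le\theta_n(h_2)$.
\qed

\appendix
\section{Appendix: technical background}

{\em Generators.}
On local functions, $Hf=\sum_xQ_xf$ and $\hH f=\sum_xc_xQ_xf$ are finite sums, and define
non-negative symmetric operators. We use the self-adjoint operators associated with the closures
of their forms. Since $\FF$ is bounded, it suffices to check (\ref{rho}) on local functions.
For finite-range constraints on $\Z^d$, local functions are a core for the process built from
Poisson clocks, so these operators are its $L^2$ generators up to sign
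(\cite{Lig}, sections I.3 and IV.4).

{\em Finite volumes.}
Given the configuration $\xi$ off a finite set $\Lambda$, the measure on $\Lambda$ has the form
(\ref{gibbs}). The coupling of $S\subseteq\Lambda$ is the sum of the $J_A$ with $A\cap\Lambda=S$
and $A\setminus\Lambda\subseteq\xi$, so the bound $K$ is preserved.
The finite-volume constraint $c_x(\eta\cup\Lambda^c)$ is at least $c_x(\eta)$. Applying the Poincar\'e
inequality on $V$ to functions of $\eta\cap\Lambda$ shows that $\tau_0(q)$ for $\Lambda$ is at most
$\tau_0(q)$ for $V$.

{\em Low density.}
In the Glauber process the two flip rates at a site sum to $1$, and changing one neighbor alters
a rate by at most $p_+$. If $Dp_+\le1/2$, Theorem I.4.1 of \cite{Lig} shows that the process is
ergodic, and that expectations of local functions converge uniformly at exponential rate at least
$1/2$. So $\mu$ is unique and $\tau\le2$. In this case the measures (\ref{gibbs}) on finite sets
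$\Lambda\uparrow V$ converge weakly to $\mu$. By compactness, the laws of the corresponding sets
$\zeta$ and $\zeta'$ converge along a subsequence. Union is a continuous map, so (\ref{rep}) and
Lemma \ref{Ldec} hold for infinite $V$.

{\em Weak mixing.}
An interaction on $\Z^d$ is weak mixing if there are $C,c>0$ with the following property.
For finite $\Delta\subseteq\Lambda$, any two boundary conditions for $\Lambda$ give marginals on
$\Delta$ whose variation distance is at most $C\sum_{x\in\Delta,\,y\notin\Lambda}e^{-c|x-y|}$.
The Ising model is weak mixing at every $(\beta,h)\notin[\beta_c,\infty)\times\{0\}$, and there the
expectations of local functions are analytic in $h$; see Ott \cite{Ott} and the references given there.
For the Ising model, weak mixing implies exponential ergodicity of the Glauber process on $\Z^d$,
and hence $\tau<\infty$ (Martinelli and Olivieri \cite{MO}).

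{\em Decision trees.}
A law on $\{0,1\}^\Lambda$ is {\em monotonic} if the conditional probability that a coordinate is
$1$, given any set of other coordinates, is increasing in those coordinates. Marginals of the Ising
measure are monotonic, and remain so when $0$ and $1$ are exchanged.
Let $X$ have a monotonic law, let $f$ be increasing with values in $[0,1]$, and suppose a
sequential exploration determines $f(X)$ while querying $x$ with probability $\delta_x$.
Theorem 1.1 of \cite{DRT} states that
\begin{equation}
\var f(X)\le\sum_x\delta_x\cov\big(f(X),X_x\big).
\label{osss}
\end{equation}
Lemma 3.1 of \cite{DRT} concerns a convergent, uniformly bounded sequence of non-negative,
increasing, differentiable functions $F_n$ on $[0,s_0]$ which satisfy
\begin{equation}
F_n'\ge nF_n\Big/\sum_{k<n}F_k,\qquad n\ge1 .
\label{diff}
\end{equation}
It states that there is $s_1\in[0,s_0]$ such that $F_n(s)$ decays exponentially for $s<s_1$, while
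$\lim_nF_n(s)\ge s-s_1$ for $s>s_1$.

\end{document}
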